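\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,bm,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\chat}{\widehat{c}}
\newcommand{\cplus}{c^+}
\newcommand{\cred}{c^+_{\mathrm{red}}}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\als}{\bm{\alpha}}
\newcommand{\bes}{\bm{\beta}}
\newcommand{\gas}{\bm{\gamma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\cb}{\bar{\mathbf{c}}}
\newcommand{\zb}{\bar{z}}

\begin{document}

\begin{abstract}
Conway showed that the Heegaard Floer contact classes of the mirror of a fibred knot $K$ decide whether those of all negative surgeries on $K$ are non-zero. We give a short, direct proof of his theorem, for all rationally null-homologous fibred knots. The contact classes of the surgery and of the mirror appear as two corners of one small triangle in a Heegaard triple, and both halves of the theorem follow from counting it.
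\end{abstract}

\title{Contact Invariants of Negative Surgeries via One Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An overtwisted contact manifold can become tight after a single surgery, and it is usually hard to predict when this happens. For surgery on the binding of an open book, Conway \cite{Conway:tight} found a precise answer at the level of Heegaard Floer contact invariants. The purpose of this paper is to give a simpler proof of his result.

Let $K$ be a rationally null-homologous fibred knot in a closed oriented $3$-manifold $M$, and let $\xi_K$ be the contact structure it supports. The same knot in $-M$ is written $\Kb$. Fix a framing of $K$, and let $f$ be the slope of the pages; thus $f=0$ for a null-homologous knot with its Seifert framing. For rational $r<f$, the core $K_r$ of the surgery torus in $M_r(K)$ is again fibred, and $\xi_{K_r}$ is obtained from $\xi_K$ by admissible transverse $r$-surgery (\cite{BEVHM}). It is tight if its contact class $\cplus$ in $HF^+$, or the image $\cred$ of that class in $\HFred$, is non-zero (\cite{OS:contact}).

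\begin{thm}[{Conway \cite[Theorems~1.1 and~3.1]{Conway:tight}}]\label{main}
With this notation:
\begin{enumerate}
\item $\cplus(\xi_{K_r})$ is non-zero for every $r<f$ exactly when $\cred(\xi_{\Kb})=0$.
\item $\cred(\xi_{K_r})$ is non-zero for every $r<f$ exactly when $\cplus(\xi_{\Kb})=0$.
\end{enumerate}
\end{thm}

We prove this as Theorem~\ref{precise}, which also names slopes at which the condition can be tested.

The earliest result of this kind is due to Ozsv\'ath and Szab\'o \cite{OS:contact}, who treated $(-1)$-surgery when $\HFred(M)=0$. Conway's proof has two stages. He first reduces to very negative integer slopes, by showing that admissible surgery preserves non-vanishing. This uses his algorithm for open books of transverse surgeries \cite{Conway:transverse}, and Baldwin's theorems on capping off and on composing monodromies \cite{Baldwin:cap, Baldwin:comult}. He then applies the large surgery formulas \cite{OS:knots, OS:rational}, with Hedden and Plamenevskaya's refinement for the dual knot \cite{HP}, once with each sign, and compares long exact sequences for each half of the theorem.

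Our proof invokes none of these results. For any $r<f$, we draw a Heegaard triple in which generators representing $\chat(\xi_{K_r})$ and $\chat(\xi_{\Kb})$ are corners of one small triangle, and we put the basepoint \emph{inside} that triangle. Stokes' theorem, applied to the fibration, then controls the triangle map well enough to give both ``if'' statements for all slopes at once. For very negative integers the same map has a triangular matrix, which gives both converses. Apart from the foundations of Heegaard Floer theory, we need only the description of $\chat$ as the bottom of the knot filtration. For null-homologous knots, this is its definition.

Several ingredients have well-known sources. Diagrams with a single generator at the bottom of the filtration were built in \cite{OS:contact}, and for rational open books in \cite{HP}; ours is a version of these in which the slope can vary. Contact classes are tracked by small triangles in \cite{HKM, Baldwin:cap, MT}. The spiral used for the converses is the winding region of \cite{OS:knots, Rasmussen}. The idea of reading the mirror's invariants in the dual complex is taken from \cite{Conway:tight}.

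The statement that Conway needs for his first stage comes out of the same triangle count, although we have no use for it.

\begin{cor}[{cf.\ \cite[Section~2.4]{Conway:tight}}]\label{monotone}
If $\cplus(\xi_K)\neq0$, then $\cplus(\xi_{K_r})\neq0$ for every $r<f$. The same holds for $\cred$.
\end{cor}

Section~\ref{sec:background} fixes conventions and states the facts we quote. The proofs are in Section~\ref{sec:negative}, and Section~\ref{sec:questions} poses a question about links.

\section{Background}\label{sec:background}

We take as known the definitions of the Heegaard Floer complexes, the triangle maps, and the knot filtration (\cite{OS:hf, OS:knots}).

\subsection{Heegaard Floer Homology}

Let $\F=\Z/2\Z$, let $R=\F[[U]]$, and let $L$ be the field of fractions of $R$. A weakly admissible diagram $(\Sigma,\als,\bes,w)$ gives a finitely generated free complex $C=CF(\als,\bes)$ over $R$, in which discs are counted with weight $U^{n_w}$ (see \cite[Section~2]{MO} for these coefficients). Then
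\[
\widehat{CF}=C/UC, \qquad CF^+=(C\otimes L)/UC.
\]
Exchanging $\als$ and $\bes$ reverses the orientation of the manifold, and replaces $C$ by its dual $C^*=\operatorname{Hom}_R(C,R)$, with the dual basis.

The group $\HFred$ is $HF^+/U^jHF^+$ for large $j$ (\cite[Section~4]{OS:hf}). Here $U^jHF^+$ is the image of $H_*(C\otimes L)$: that image is $U$-divisible, and the quotient by it embeds in the torsion of the finitely generated module $H_*(UC)$.

An element $c\in C$ that is a cycle modulo $U$ has classes $\cplus\in HF^+$ and $\cred\in\HFred$. By a \emph{torsion cycle} we mean an element of $C$ that is a boundary in $C\otimes L$.

\begin{lem}\label{algebra}
Let $C$ and $D$ be finitely generated free complexes over $R$, and let $c\in C$ and $\bar c\in D^*$ be cycles modulo $U$. Put $E=\{y\in D : \bar c(y)\equiv 1 \bmod U\}$.
\begin{enumerate}
\item The set $c+UC$ contains a torsion cycle if and only if $\cplus=0$, and contains a cycle if and only if $\cred=0$.
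\item The set $E$ contains a torsion cycle if and only if $\bar c^{\,+}_{\mathrm{red}}\neq0$, and contains a cycle if and only if $\bar c^{\,+}\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) is the definition of $CF^+$. Next, $\cred=0$ means that $c\equiv y+\bd b$ modulo $UC$, for some $y,b\in C\otimes L$ with $\bd y=0$. This says that $c+UC$ contains a cycle.

For (2), let $V\subset D$ consist of the torsion cycles (resp.\ the cycles). By linear algebra over $L$, its annihilator $V^\perp\subset D^*$ consists of the cycles (resp.\ the torsion cycles). Since $D/V$ is torsion-free, $V$ is a direct summand of the module $D$. Hence $\bar c+UD^*$ meets $V^\perp$ if and only if $\bar c(V)\subset UR$, that is, if and only if $V$ misses $E$. Now apply (1) to $\bar c$.
\end{proof}

\subsection{Holomorphic Triangles}\label{subsec:triangles}

A triple $(\Sigma,\als,\gas,\bes,w)$ is \emph{weakly admissible} if every non-zero sum of doubly periodic domains, with $n_w=0$, has coefficients of both signs. Suppose that this holds, and that a generator $\Theta\in CF(\gas,\bes)$ is a cycle. Counting holomorphic triangles with a vertex at $\Theta$ in a fixed Spin$^c$ structure, with weight $U^{n_w}$, then gives a chain map $CF(\als,\gas)\to CF(\als,\bes)$. Two triangles have the same Spin$^c$ structure when they differ by domains of discs at their three vertices. See \cite[Section~8]{OS:hf} and \cite[Section~2]{MO}.

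Call a class of triangles \emph{small} if its domain consists of one triangle in a thin annulus around each $\beta$-curve, embedded in the universal cover of that annulus. By the Riemann mapping theorem, a small class has index zero and is counted once (as in \cite[Section~4]{OS:knots}).

\subsection{Heegaard Floer Contact Elements}\label{subsec:contact}

Consider a doubly pointed diagram of a fibred knot with page $F$, in which $w$ and $z$ are joined by a short arc across the meridian. Any two generators $\x,\x'$ can be joined by paths along each of the two sets of curves, avoiding this arc. The paths form a $1$-cycle in the knot exterior, and its intersection number with $F$ is the difference $A(\x)-A(\x')$ of \emph{Alexander gradings}. The overall sign is such that this difference is a positive multiple of $n_z-n_w$ for a domain from $\x$ to $\x'$. See \cite[Section~2]{HP}.

\begin{thm}[{\cite{OS:contact}, \cite[Theorem~1.1]{HP}}]\label{bottom}
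Let $K\subset M$ be rationally null-homologous and fibred, and filter $\widehat{CF}(-M)$ by the Alexander grading of $\Kb$. The lowest subcomplex with non-zero homology has homology $\F$, and its generator maps to $\chat(\xi_K)\in\widehat{HF}(-M)$.
\end{thm}

In particular, if only one generator minimises $A$, then it represents $\chat(\xi_K)$, and hence $\cplus(\xi_K)$ and $\cred(\xi_K)$. Reversing the orientation of the knot conjugates these classes, so it does not affect their vanishing.

\section{Negative Surgeries}\label{sec:negative}

Let $X$ be the exterior of $K$, and let $\theta\colon X\to\R/\Z$ be the fibration, which we regard as height. The page $F=\theta^{-1}(0)$ is connected, though its boundary need not be. Put $k=1-\chi(F)$. Orient $K$ so that $\theta$ has degree $m>0$ on the meridian $\mu$, and let $\lambda$ be the framing. If $r=a/b<f$ in lowest terms, with $b>0$, then $\theta$ has degree
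\[
m_r=bm(f-r)>0
\]
on the curve $-a\mu-b\lambda$ of slope $r$. Theorem~\ref{main} is immediate from the following.

\begin{thm}\label{precise}
For every rational $r<f$:
\begin{enumerate}
\item if $\cplus(\xi_{K_r})=0$, then $\cred(\xi_{\Kb})\neq0$;
\item if $\cred(\xi_{K_r})=0$, then $\cplus(\xi_{\Kb})\neq0$.
\end{enumerate}
When $r$ is an integer and $m_r>k+1$, both converses hold.
\end{thm}

\subsection*{The diagram}

Choose disjoint arcs $a_1,\dots,a_k$ cutting $F$ into a disc. Drill thin tubes around them out of $X$, and call the result $H$. Let $\Sigma=-\bd H$, and let $\beta_i\subset\Sigma$ be a meridian of the $i$th tube.

What remains of $F$ is a disc in $H$; let $\alpha_0$ be its boundary. Cutting $H$ along this disc leaves $F\times[0,1]$, with grooves in its top and bottom, and the rectangles $a_i\times[0,1]$ cut that into a ball. Let $\alpha_i$ be the boundary of the $i$th rectangle, isotoped near height $1$ so as to miss the top copy of the disc. Then $H$ is a handlebody with attaching curves $\als=\{\alpha_0,\dots,\alpha_k\}$. For $i\geq1$, the curve $\alpha_i$ runs along the top of the $i$th tube, where it crosses $\beta_i$ at a point $\bar c_i$. No other point of $\als$ lies on the open upper half of $\beta_i$.

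Fix $\bar c_0\in\alpha_0\cap\bd X$, and let $\Omega$ be the component of $\Sigma\setminus(\als\cup\beta_1\cup\dots\cup\beta_k)$ just above it, which contains $\{\bar c_0\}\times(0,\frac12]$. The part of $\Sigma$ at heights in $[\frac12,1)$ is a copy of $F$ minus a disc, and the $\alpha$-curves do not separate it. So, by finger moves within this part, we may arrange that
\begin{equation}\label{fingers}
\text{$\Omega$ touches each of $\alpha_1,\dots,\alpha_k$ from both sides.}
\end{equation}

Next, draw a meridian $\beta_0$ through $\bar c_0$ and a curve $\gamma_0$ of slope $r$. Take them on $\bd X$, away from the tubes, transverse to the pages, and meeting minimally. Orient both upwards. Since $\Sigma$ is oriented as the boundary of a neighbourhood of $K$, we have $\gamma_0\cdot\beta_0=(-a\mu-b\lambda)\cdot\mu=b>0$. Thus $\gamma_0$ crosses $\beta_0$ from left to right; this is where $r<f$ is used. Put one of the crossings, $p$, just above $\bar c_0$. Then $\alpha_0$, $\gamma_0$ and $\beta_0$ bound a tiny triangle $\Delta$, crossed by no curve, with vertices $c_0$, $\bar c_0$ and $p$. Place basepoints $z,w,\zb$ on a short horizontal segment $\sigma$, with $w\in\Delta$, as in Figure~\ref{fig}.

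\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\fill[gray!30] (-1.8,0)--(0,0)--(0,1.8)--cycle;
\fill[gray!12] (0,1.8)--(1,2.8)--(0,2.8)--cycle;
\draw[thick] (-2.7,0)--(2,0) node[right]{$\alpha_0$};
\draw[thick] (-2.7,2.8)--(2,2.8) node[right]{$\alpha_j$};
\draw[thick,->] (0,-0.5)--(0,3.3) node[above]{$\beta_0$};
\draw[thick,->] (-2.3,-0.5)--(1.5,3.3) node[above]{$\gamma_0$};
\draw[dashed] (-1.8,0.5)--(0.5,0.5);
\fill (-1.8,0.5) circle (1.3pt) node[above]{$z$};
\fill (-0.55,0.5) circle (1.3pt) node[above]{$w$};
\fill (0.5,0.5) circle (1.3pt) node[above]{$\zb$};
\node[below right] at (-1.85,0) {$c_0$};
\node[below right] at (0,0) {$\bar c_0$};
\node[right] at (0.05,1.7) {$p$};
\draw[->] (-3.4,0.9)--(-3.4,1.9) node[above]{$\theta$};
\end{tikzpicture}
\caption{The triangle $\Delta$ (dark) and the segment $\sigma$ (dashed). Triangles above $p$ (light) are used only for the converses.}
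\label{fig}
\end{center}
\end{figure}

For $i\geq1$, let $\gamma_i$ be a small translate of $\beta_i$ meeting it twice, and let $P_i$ be the periodic domain given by the difference of the two bigons between them. Let $c_i\in\alpha_i\cap\gamma_i$ be the point next to $\bar c_i$, and put
\[
\cc=\{c_0,\dots,c_k\},\qquad \cb=\{\bar c_0,\dots,\bar c_k\}.
\]
Now $(\Sigma,\als,\gas,w,z)$ describes the surgery core in $-M_r(K)$, and $(\Sigma,\bes,\als,w,\zb)$ describes $K\subset M$. We write $\x$ for generators of $CF(\als,\gas)$ and $\y$ for those of $CF(\als,\bes)$, indexed so that $x_i\in\gamma_i$ and $y_i\in\beta_i$.

The diagram $(\Sigma,\gas,\bes)$ describes the connected sum of a lens space (or $S^3$) with $k$ copies of $S^1\times S^2$. It has $2^kb$ generators, which is the rank over $R$ of its homology, so its differential vanishes. Let $\Theta$ be the generator of top degree containing $p$. Then $\Delta$, together with the usual triangles between $\gamma_i$ and $\beta_i$, is a small class in $\pi_2(\cc,\Theta,\cb)$.

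\begin{lem}\label{admissible}
The triple $(\Sigma,\als,\gas,\bes,w)$ is weakly admissible.
\end{lem}

\begin{proof}
Let $P\geq0$ be an $(\als,\bes)$-periodic domain with $n_w(P)=0$. As $\int_{\bd P}d\theta=0$, the curve $\beta_0$ does not occur in $\bd P$, so $P$ vanishes on $\Omega$. If $\alpha_i$ occurs with coefficient $t$, where $i\geq1$, then $P$ takes both values $\pm t$ by \eqref{fingers}, so $t=0$. Then $\bd P\cdot\beta_0=0$ rules out $\alpha_0$. The $\beta_i$ are homologically independent, so $P=0$.

The $(\gas,\bes)$-periodic domains are spanned by the $P_i$, and Stokes' theorem also excludes $\gamma_0$ from the boundary of an $(\als,\gas)$-periodic domain. So any sum of doubly periodic domains has the form $P+\sum t_iP_i$, with $P$ an $(\als,\bes)$-periodic domain. If the sum is non-negative, then looking away from the bigons shows that $P\geq0$. Hence $P=0$, and then each $t_i=0$.
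\end{proof}

\subsection*{The gradings}

Lift $\theta$ to continuous real functions $\theta_\alpha$ on $\als$, $\theta_\beta$ on $\bes\setminus\sigma$, and $\theta_\gamma$ on $\gas\setminus\sigma$, as follows. The first takes values in $[0,1)$. The other two are close to $0$ on the tubes, and $\theta_\beta(\bar c_0)=\theta_\gamma(c_0)=0$. Evaluate them on generators by summing over coordinates, and define integers
\[
A(\x)=\theta_\alpha(\x)-\theta_\gamma(\x),\qquad A(\y)=\theta_\alpha(\y)-\theta_\beta(\y).
\]

The boundary of a domain crosses $\sigma$ upwards $n_z-n_w$ times along $\gamma_0$, where $\theta_\gamma$ drops by $m_r$, and $n_w-n_{\zb}$ times along $\beta_0$, where $\theta_\beta$ drops by $m$. The integral of $d\theta$ over the whole boundary is zero. Therefore
\begin{align}
A(\x)-A(\x')&=m_r(n_z-n_w) &&\text{on }\pi_2(\x,\x'),\label{gr1}\\
A(\y)-A(\y')&=m(n_w-n_{\zb}) &&\text{on }\pi_2(\y,\y'),\label{gr2}\\
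A(\x)-m_r(1+n_z-n_w)&=A(\y)-m(1+n_{\zb}-n_w) &&\text{on }\pi_2(\x,\Theta,\y).\label{gr3}
\end{align}
The last line uses $\theta_\beta(\Theta)-\theta_\gamma(\Theta)=m_r-m$, which holds because $p$ lies just above $\sigma$ on both curves.

\begin{lem}\label{classes}
In both diagrams $A\geq0$, with equality only at $\cc$ and $\cb$. The generator $\cc\in CF(\als,\gas)$ represents $\chat(\xi_{K_r})$, and $\cb\in CF(\bes,\als)$ represents $\chat(\xi_{\Kb})$.
\end{lem}

\begin{proof}
A coordinate $y_i$ contributes $-\lfloor\theta_\beta(y_i)\rfloor$ to $A(\y)$, and this is non-negative because $\theta_\beta<1$. Suppose that every contribution is zero. Then $y_0$ lies on the side of $\Delta$ between $\bar c_0$ and $\sigma$, so $y_0=\bar c_0$. This occupies $\alpha_0$, so every other $y_i$ lies on the open upper half of $\beta_i$, and equals $\bar c_i$. The same argument applies to $\x$.

Up to sign, a difference of values of $A$ is the integral of $d\theta$ over the $1$-cycle of Section~\ref{subsec:contact}, which is its intersection number with $F$. By \eqref{gr1}, $A$ has the sign of the Alexander grading of $(\Sigma,\als,\gas,w,z)$. By \eqref{gr2}, it has that of $(\Sigma,\bes,\als,w,\zb)$, since exchanging $\als$ and $\bes$ reverses the direction of domains. Now apply Theorem~\ref{bottom}.
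\end{proof}

\subsection*{The triangle map}

For a triangle $\psi$, let $\kappa(\psi)$ be the common value of the two sides of \eqref{gr3}. The small class containing $\Delta$ has $n_w=1$ and $\kappa=0$. Let $C\subset CF(\als,\gas)$ be spanned by the generators with $m_r\mid A(\x)$, and $D\subset CF(\als,\bes)$ by those with $m\mid A(\y)$. By \eqref{gr1} and \eqref{gr2}, these are direct summands as complexes. Define
\[
\Phi\colon C\to D
\]
by counting holomorphic triangles with $\kappa=0$, with weight $U^{n_w}$.

This is a chain map. Indeed, adding an $(\als,\gas)$-domain to $\psi$ does not change the right side of \eqref{gr3}, adding an $(\als,\bes)$-domain does not change the left, and adding $P_i$ changes neither. So $\kappa$ depends only on the Spin$^c$ structure. Conversely, if two triangles have the same vertices and the same $\kappa$, then their difference has no boundary on $\beta_0$ or $\gamma_0$, so they have the same Spin$^c$ structure. Thus $\Phi$ is a finite sum of the maps of Section~\ref{subsec:triangles}.

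Write $\y<\y'$ if there is a non-zero, non-negative domain from $\y'$ to $\y$ with $n_w=0$. By Lemma~\ref{admissible}, this is a strict partial order.

\begin{lem}\label{leading}
Let $\psi_0\in\pi_2(\x,\Theta,\y')$ be small, and let $\psi\in\pi_2(\x,\Theta,\y)$ be non-negative, with the same values of $\kappa$ and $n_w$. Then $\psi=\psi_0$ or $\y<\y'$.
\end{lem}

\begin{proof}
By \eqref{gr3}, the two classes have the same $n_z-n_w$, so $\psi-\psi_0$ has no boundary on $\gamma_0$. Hence $\psi=\psi_0+\phi+\sum t_iP_i$, where $\phi$ is an $(\als,\bes)$-domain from $\y'$ to $\y$ with $n_w(\phi)=0$. Every region of $\Sigma\setminus(\als\cup\bes)$ has points outside the thin annuli that contain $\psi_0$ and the $P_i$, so $\phi\geq0$. If $\phi=0$, then each $t_i=0$, because $\psi_0$ covers neither bigon of $P_i$ entirely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $D'\subset D$ be the submodule with basis $U\cb$ and the generators $\y\neq\cb$. Then $\cb+D'$ is the set $E$ of Lemma~\ref{algebra} for the functional dual to $\cb$, which represents $\chat(\xi_{\Kb})$.

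Consider a holomorphic triangle with $\kappa=0$. If it ends at $\cb$, then $n_w=1+n_{\zb}\geq1$ by \eqref{gr3}. If it starts at $\cc$, then $n_w=1+n_z\geq1$. If it does both and $n_w=1$, then by Lemma~\ref{leading} it lies in the small class containing $\Delta$, which is counted once. These three facts say that
\begin{equation}\label{key}
\Phi(C)\subset D' \qquad\text{and}\qquad U^{-1}\Phi(\cc)\in\cb+D'.
\end{equation}
So the chain map $U^{-1}\Phi\colon C\otimes L\to D\otimes L$ sends $\cc+UC$ into $\cb+D'$. If the first set contains a torsion cycle, or a cycle, then so does the second. By Lemmas~\ref{algebra} and~\ref{classes}, these are statements (1) and (2).

Now let $r$ be an integer with $m_r>k+1$. It suffices to show that $\Phi\colon C\to D'$ is an isomorphism. For then $U^{-1}\Phi$ is an isomorphism of complexes over $L$ that takes $\cc+UC$ onto $\cb+D'$, and the last step can be reversed.

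Parametrise $\beta_0$ and $\gamma_0$ by height, with $\beta_0(0)=\bar c_0$ and $\gamma_0(0)=c_0$. Their periods are $m$ and $m_r$, and they meet only at $p$. We may assume that $\als$ crosses a thin annulus around $\beta_0$ in horizontal arcs. Since $m_r>k+1$, we may draw $\gamma_0$ so that $\gamma_0([0,k+1])$ spirals inside this annulus. Put
\[
h(\x)=A(\x)+\theta_\gamma(x_0),\qquad h(\y)=A(\y)+\theta_\beta(y_0).
\]
Each of these is the value of $\theta_\alpha$ at the zeroth coordinate, plus a contribution of $0$ or $1$ from each of the other $k$ coordinates. So $0\leq h<k+1$. By the definitions of $C$ and $D$,
\[
\x\in C\iff x_0=\gamma_0(h(\x)),\qquad\qquad \y\in D\iff y_0=\beta_0(h(\y)).
\]
Sliding $\gamma_0(h)$ horizontally to $\beta_0(h)$, and the other coordinates from $\gamma_i$ to their neighbours on $\beta_i$, does not change $h$. It therefore gives a bijection $\x\mapsto\xb$ from the generators of $C$ to those of $D$, taking $\cc$ to $\cb$.

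Let $\x\neq\cc$ be a generator of $C$. Then $0<A(\x)<k+1+m_r<2m_r$, so $A(\x)=m_r$. In particular $h(\x)$ exceeds the height of $\sigma$, and hence that of $p$. The horizontal segments from $\beta_0(t)$ to $\gamma_0(t)$, for $t$ between the height of $p$ and $h(\x)$, sweep out a triangle to the right of $\beta_0$, which misses $z$ and $w$. It is part of a small class from $\x$ to $\xb$ with $n_w=0$ and $\kappa=0$. By Lemma~\ref{leading},
\[
\Phi(\x)\equiv\xb+(\text{a sum of generators }\y<\xb) \pmod{UD}.
\]
Also $\Phi(\cc)\equiv U\cb$ modulo $UD'$, by \eqref{key}. Order the basis of $D'$ with $U\cb$ first, and the rest compatibly with $<$. Then the matrix of $\Phi\colon C\to D'$ is triangular modulo $U$, with ones on the diagonal, and so is invertible over $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{monotone}]
Count the triangles with $\kappa=0$ using $\zb$ as the basepoint; Lemma~\ref{admissible} still holds, as $\zb\in\Omega$. The complex $CF(\als,\gas)$ is unchanged. By \eqref{gr2} and Theorem~\ref{bottom}, the generator $\cb$ of $(\Sigma,\als,\bes,\zb,w)$ represents $\chat(\xi_K)$. A counted triangle from $\cc$ to $\y$ with $n_{\zb}=0$ has $n_w\geq1$ and $0\leq A(\y)=m(1-n_w)$. So $n_w=1$ and $\y=\cb$, and the class is small by Lemma~\ref{leading}. We obtain a $U$-equivariant map $HF^+(-M_r(K))\to HF^+(-M)$ taking $\cplus(\xi_{K_r})$ to $\cplus(\xi_K)$, and both claims follow.
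\end{proof}

\section{Further Questions}\label{sec:questions}

Conway asked whether $\chat$ can be non-zero while $\cplus$ vanishes, and Cavallo and Matkovi\v{c} \cite{CM} have recently given examples. So $\cplus$ and $\chat$ are not interchangeable in general, and it is natural that the proof takes place over $\F[[U]]$.

Our diagram uses the fact that $\bd X$ is a single torus. For a fibred link, there is a surgery slope to choose on each component.

\begin{question}
Is there a characterisation like Theorem~\ref{main} for surgeries on some, or all, of the components of a fibred link?
\end{question}

\begin{thebibliography}{99}

\bibitem{BEVHM}
K.~L. Baker, J.~B. Etnyre, and J.~Van Horn-Morris.
Cabling, contact structures and mapping class monoids.
\emph{J. Differential Geom.}, 90:1--80, 2012.

\bibitem{Baldwin:comult}
J.~A. Baldwin.
Comultiplicativity of the Ozsv\'ath--Szab\'o contact invariant.
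\emph{Math. Res. Lett.}, 15:273--287, 2008.

\bibitem{Baldwin:cap}
J.~A. Baldwin.
Capping off open books and the Ozsv\'ath--Szab\'o contact invariant.
\emph{J. Symplectic Geom.}, 11:525--561, 2013.

\bibitem{CM}
A.~Cavallo and I.~Matkovi\v{c}.
The hat and plus version of the Heegaard Floer contact invariant are not equivalent.
arXiv:2604.28170, 2026.

\bibitem{Conway:tight}
J.~Conway.
Tight contact structures via admissible transverse surgery.
arXiv:1508.00525, 2015.

\bibitem{Conway:transverse}
J.~Conway.
Transverse surgery on knots in contact 3-manifolds.
\emph{Trans. Amer. Math. Soc.}, 372:1671--1707, 2019.

\bibitem{HP}
M.~Hedden and O.~Plamenevskaya.
Dehn surgery, rational open books and knot Floer homology.
\emph{Algebr. Geom. Topol.}, 13:1815--1856, 2013.
Numbering as in arXiv:1105.0905.

\bibitem{HKM}
K.~Honda, W.~H. Kazez, and G.~Mati\'c.
On the contact class in Heegaard Floer homology.
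\emph{J. Differential Geom.}, 83:289--311, 2009.

\bibitem{MO}
C.~Manolescu and P.~Ozsv\'ath.
Heegaard Floer homology and integer surgeries on links.
\emph{Geom. Topol.}, 29, 2025. arXiv:1011.1317.

\bibitem{MT}
T.~E. Mark and B.~Tosun.
Naturality of Heegaard Floer invariants under positive rational contact surgery.
\emph{J. Differential Geom.}, 110:281--344, 2018.

\bibitem{OS:knots}
P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic disks and knot invariants.
\emph{Adv. Math.}, 186:58--116, 2004.

\bibitem{OS:hf}
P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic disks and topological invariants for closed three-manifolds.
\emph{Ann. of Math.}, 159:1027--1158, 2004.

\bibitem{OS:contact}
P.~Ozsv\'ath and Z.~Szab\'o.
Heegaard Floer homology and contact structures.
\emph{Duke Math. J.}, 129:39--61, 2005.

\bibitem{OS:rational}
P.~Ozsv\'ath and Z.~Szab\'o.
Knot Floer homology and rational surgeries.
\emph{Algebr. Geom. Topol.}, 11:1--68, 2011.

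\bibitem{Rasmussen}
J.~Rasmussen.
\emph{Floer homology and knot complements}.
PhD thesis, Harvard University, 2003.

\end{thebibliography}

\end{document}
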